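\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\title{Widths of weighted Sobolev classes on a domain with a peak:\\
a proof by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\diam}{\mathrm{diam}\,}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\renewcommand{\thetrma}{\Alph{trma}}
\renewcommand{\proofname}{\bf Proof}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of Vasil'eva's theorem
\cite[Theorem 2]{vas_peak} on the Kolmogorov, linear and Gelfand widths
of a weighted Sobolev class on a domain with a peak. The theorem concerns
a limiting relation between the parameters, under which the peak can slow
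down the decay of the widths. We prove it in its full generality. Apart
from elementary analysis, we use only the Poincar\'e inequality on a cube
and the Kashin--Gluskin estimates for finite-dimensional balls.

Throughout, $d\ge 2$, $r\in\N$, $1<p\le q<\infty$, $p'=\frac{p}{p-1}$ and
$$\delta:=r+\frac dq-\frac dp>0.$$
For positive measurable weights $g$, $v$ on a bounded domain
$\Omega\subset\R^d$, put
$$
W^r_{p,g}(\Omega)=\{f\in L_1^{\rm loc}(\Omega):\
\|\nabla^r f/g\|_{L_p(\Omega)}\le 1\},\qquad
\|f\|_{L_{q,v}(\Omega)}=\|fv\|_{L_q(\Omega)}.
$$
Here $\nabla^r f$ is the vector of all weak derivatives of order $r$,
measured pointwise in the maximum norm. We write ${\cal P}_{r-1}$ for the
polynomials of degree less than $r$, and $r_0=\dim{\cal P}_{r-1}$. Further,
$B_t(x)$ is the closed Euclidean ball, $x=(x',x_d)$, and
$\eta_z=(0,\dots,0,z)$. The measure and the indicator of a set $E$ are
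$|E|$ and $\chi_E$.

\begin{Def}\label{john}
A bounded domain $G$ is a John domain with constant $a>0$ and centre
$x_*\in G$ if every $x\in G$ is joined to $x_*$ by a curve $\gamma$,
parametrized by arc length from $x$, such that $B_{at}(\gamma(t))\subset G$
for all $t$.
\end{Def}

\begin{Def}\label{peak}
Let $\varphi$ be a positive increasing function. The class
${\bf FC}_\varphi(a)$ consists of the domains
$\Omega=\bigcup_{0<z\le 1/2}\Omega_z$, where $\Omega_z$ is a John domain
with constant $a$ and centre $\eta_z$, and the radii
$R(z)=\sup_{x\in\Omega_z}|x-\eta_z|$ satisfy
$$
R(z)\le\kappa z,\qquad
\underline c\,\varphi(z)\le R(z)\le\overline c\,\varphi(z)
$$
with constants $\kappa<1$ and $\underline c,\overline c>0$.
\end{Def}

The Kolmogorov, linear and Gelfand widths of a set $W$ in a normed space
$X$ are
$$
d_n(W,X)=\inf_L\sup_{f\in W}\inf_{h\in L}\|f-h\|,\qquad
\lambda_n(W,X)=\inf_T\sup_{f\in W}\|f-Tf\|,
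$$
$$
d^n(W,X)=\inf_T\sup\{\|f\|:\ f\in W,\ Tf=0\},
$$
where $L$ runs over subspaces of dimension at most $n$, and $T$ over
continuous linear operators on $X$ of rank at most $n$. As in
\cite{vas_peak}, the pair $(\vartheta_n,\hat q)$ stands for any one of
$$(d_n,\ q),\qquad (\lambda_n,\ \min\{q,p'\}),\qquad (d^n,\ p').$$

For a power peak without weights, in the non-limiting case, Besov
\cite{besov} showed that the Kolmogorov widths have the same orders as on
a cube. The proof for the limiting case in \cite{vas_peak} has three
ingredients. The first is an embedding criterion, which rests on a
two-weight inequality for Riemann--Liouville operators and on Reshetnyak's
integral representation \cite{resh}. The second is a theorem on piecewise
polynomial approximation on John domains \cite{vas_john, besov}. The third
is a discretization over two families of partitions, whose final summation
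is carried out in another paper. Vasil'eva \cite{vas_tree} later turned
the third ingredient into an abstract theorem on sets with tree-like
structure, recently applied to H\"older domains \cite{vas_holder}. That
theorem takes estimates of the first two kinds as hypotheses. We use none
of these results. In particular, the embedding criterion for general
weights \cite[Theorem 1]{vas_peak} is neither needed nor reproved.

Let $g(x)=g_0(x_d)$, $v(x)=v_0(x_d)$, where $g_0$, $v_0$ are positive
constants for $z>\frac12$. For $0<z\le\frac12$ let
$$
g_0(z)=z^{-\beta_g}|\log z|^{-\alpha_g}\rho_g(|\log z|),\qquad
v_0(z)=z^{-\beta_v}|\log z|^{-\alpha_v}\rho_v(|\log z|),
$$
$$
\varphi(z)=z^\sigma|\log z|^\theta\omega(|\log z|),\qquad \sigma>1.
$$
Logarithms are to the base 2. Each of $\rho_g$, $\rho_v$, $\omega$ is
\emph{slowly varying}, by which we mean a positive locally absolutely
continuous function $\Lambda$ on $[1,\infty)$ with
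$t\Lambda'(t)/\Lambda(t)\to0$ as $t\to\infty$. We assume that
\begin{gather}
\label{limit}
r+(\sigma(d-1)+1)\Bigl(\frac1q-\frac1p\Bigr)=\beta_g+\beta_v,\qquad
\sigma(d-1)+1-\beta_vq>0,\\
\label{alpha}
\alpha:=\alpha_g+\alpha_v+\theta(d-1)\Bigl(\frac1p-\frac1q\Bigr)>0,
\end{gather}
and put $\rho=\rho_g\rho_v\,\omega^{(d-1)(1/q-1/p)}$. Unless stated
otherwise, all constants, including those in $\lesssim$, $\gtrsim$,
$\asymp$, depend only on
$p,q,r,d,a,\kappa,\underline c,\overline c,\varphi,g_0,v_0$.

\begin{Trm}[Vasil'eva]\label{main}
Let $\Omega\in{\bf FC}_\varphi(a)$, let $g$, $v$, $\varphi$ be as above,
and let $n\ge r_0$.
\begin{enumerate}
\item If $p=q$ or $\hat q\le2$, and if $\alpha\ne\delta/d$, then
$$
\vartheta_n(W^r_{p,g}(\Omega),L_{q,v}(\Omega))\asymp
\begin{cases}
n^{-\delta/d}, & \alpha>\delta/d,\\
n^{-\alpha}\rho(n), & \alpha<\delta/d.
\end{cases}
$$
\item If $p<q$ and $\hat q>2$, put
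$\mu=\min\{\frac12-\frac1{\hat q},\frac1p-\frac1q\}$ and
$$
(\theta_j)_{j=1}^4=\Bigl(\frac\delta d+\mu,\ \frac{\hat q\delta}{2d},\
\alpha+\mu,\ \frac{\hat q\alpha}2\Bigr),\qquad
(\sigma_j)_{j=1}^4=\Bigl(0,\,0,\,1,\,\frac{\hat q}2\Bigr).
$$
If $\min_j\theta_j$ is attained at a single index $j_*$, then
$$
\vartheta_n(W^r_{p,g}(\Omega),L_{q,v}(\Omega))\asymp
n^{-\theta_{j_*}}\rho(n^{\sigma_{j_*}}).
$$
\end{enumerate}
\end{Trm}

In the arXiv text of \cite{vas_peak}, assertion 1 is printed without the
factor $\rho(n)$. This is a misprint: both estimates proved there contain
it. For $n<r_0$ the widths are infinite, since the class contains
${\cal P}_{r-1}$.

The plan is as follows. We attach to every point $x$ a sequence of grid
boxes inside $\Omega$, which descends along the axis of the peak and then
shrinks to $x$ along a John curve. The polynomial projections of $f$ on
these boxes telescope to $f(x)$. Since the boxes come from grids, each term
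of the series is an operator of finite rank. Regrouping the terms leaves
a single geometric series to be summed. The sets on which the terms are
polynomials need no regularity, because the Poincar\'e inequality is
applied only on boxes.

Telescoping along a chain is a standard way to prove Sobolev inequalities
on John domains; see Haj\l asz and Koskela \cite{hk}. Here it is used to
produce the approximating operators themselves. The reduction to
finite-dimensional balls is Maiorov's method \cite{maiorov}. The dyadic
slicing of the peak, the geometric distribution of dimensions around a
critical scale, and the argument for the lower estimate follow
\cite{vas_peak}. We know Besov's paper only through the accounts in
\cite{vas_peak, vas_holder}, and claim no priority for the part of the
construction that takes place inside one John domain.

\section{Preliminary results}

If $\Lambda$ is slowly varying, integration of $\Lambda'/\Lambda$ gives,
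for each $\varepsilon>0$,
\begin{equation}\label{slow}
\Lambda(t)/\Lambda(u)\le C(\Lambda,\varepsilon)
\max\{t/u,\,u/t\}^{\varepsilon},\qquad t,u\ge1.
\end{equation}

Let $B_p^N$ be the unit ball of $l_p^N$. The next theorem is due to Kashin
\cite{kashin} and Gluskin \cite{gluskin}. For the case $p=q$, and for the
duality between Kolmogorov and Gelfand widths, see \cite{pinkus}.

\begin{trma}\label{balls}
Put $\nu=0$ if $p=q$ or $\hat q\le2$, and
$\nu=\mu/(\frac12-\frac1{\hat q})\in(0,1]$ otherwise. Then, for
$N\ge2n\ge2$,
$$
\vartheta_n(B_p^N,l_q^N)\asymp
\Phi(n,N):=\min\{1,\,N^{1/\hat q}n^{-1/2}\}^{\nu}.
$$
\end{trma}

These widths are at most 1, do not decrease with $N$, and vanish for
$N\le n$. Hence
\begin{equation}\label{balls_all}
\vartheta_n(B_p^N,l_q^N)\lesssim\Phi(n+1,N)\quad
\text{for all } n\ge0,\ N\ge1.
\end{equation}

A \emph{box} is a product of $d$ bounded intervals. For a box $Q$ and
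$f\in L_1(Q)$, let $P_Qf\in{\cal P}_{r-1}$ be the polynomial with
$\int_Q(f-P_Qf)\pi\,dx=0$ for all $\pi\in{\cal P}_{r-1}$. We regard it as a
function on $\R^d$. We need the Poincar\'e inequality in the following form
\cite[\S1.1]{mazya}.

\begin{trma}\label{poinc}
If $K=[-1,1]^d$ and $\nabla^rf\in L_p(K)$, then $f\in L_p(K)$ and
$\|f-P_Kf\|_{L_p(K)}\lesssim\|\nabla^rf\|_{L_p(K)}$.
\end{trma}

\begin{Lem}\label{slide}
Let $K$ be a closed box centred at $0$, let $R$ be a translate of $MK$,
$M\ge1$, and let $\Gamma$ be a curve with endpoints $y$, $y'$ such that
$\Gamma+K\subset R\cap\Omega$. Let $Q\subset y+K$ and $Q'\subset y'+K$ be
boxes of measure at least $|K|/M$. If $\nabla^rf\in L_p^{\rm loc}(\Omega)$,
then
$$
\max_R|P_Qf-P_{Q'}f|\le C(M,p,r,d)\,(\diam K)^r|K|^{-1/p}
\|\nabla^rf\|_{L_p(\Gamma+K)}.
$$
\end{Lem}

\begin{proof}
Rescale the coordinates so that $K$ becomes $[-1,1]^d$. This commutes with
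the projections and multiplies each derivative of order $r$ by at most
$(\diam K)^r$. So it is enough to treat $K=[-1,1]^d$. The constants in this
proof depend on $M,p,r,d$.

Take a shortest sequence $y=y_0,\dots,y_k=y'$ in $\Gamma$ with
$y_{i+1}-y_i\in K$. The cubes $y_{2i}+\frac12K\subset R$ are disjoint, so
$k\lesssim1$. Put $H_i=y_i+K$. A box $H\subset H_i$ with $|H|\ge1/M$ has
all sides $\asymp1$, and Theorem \ref{poinc} gives
$$
\max_R|P_Hf-P_{H_i}f|=\max_R|P_H(f-P_{H_i}f)|
\lesssim\|f-P_{H_i}f\|_{L_p(H_i)}\lesssim\|\nabla^rf\|_{L_p(H_i)}.
$$
Add these inequalities along the sequence
$Q,\ H_0,\ H_0\cap H_1,\ H_1,\ \dots,\ H_k,\ Q'$.
\end{proof}

\section{A series expansion for weighted Sobolev classes on a domain with
a peak}

We may assume $a\le1$. Put $w(t)=t^{-\alpha}\rho(t)$. For $j\in\N$, let
$\varphi_j$, $g_j$, $v_j$ be the values of $\varphi$, $g_0$, $v_0$ at
$2^{-j}$, and let
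$$
V_j=2^{-j}\varphi_j^{d-1},\qquad
U_j=\bigcup\{\Omega_z:\ 2^{-j-2}\le z\le2^{-j+1},\ z\le1/2\}.
$$
By Definition \ref{peak} and \eqref{slow},
\begin{equation}\label{uj}
|x'|\lesssim\varphi_j\lesssim2^{-j},\quad x_d\asymp2^{-j},\quad
g(x)\asymp g_j,\quad v(x)\asymp v_j\qquad(x\in U_j).
\end{equation}
Thus $|U_j|\lesssim V_j$, and the sets $U_j$ have bounded overlap.
Conditions \eqref{limit} and \eqref{alpha}, together with \eqref{slow},
give
\begin{equation}\label{numer}
g_jv_j2^{-jr}V_j^{1/q-1/p}=w(j),\qquad
v_iV_i^{1/q}\lesssim2^{-\varepsilon_0(i-j)}v_jV_j^{1/q}\quad(i\ge j)
\end{equation}
with some $\varepsilon_0>0$. In particular, bounded measurable functions
belong to $L_{q,v}(\Omega)$.

We use cubes truncated to the width of the peak:
$$
K_j(t)=\bigl[-\min\{t,\varphi_j\},\,\min\{t,\varphi_j\}\bigr]^{d-1}
\times[-t,t],\qquad 0\le t\le h_j:=3\cdot2^{-j}/a.
$$
Put $K_{j,l}=K_j(2^{-l}h_j)$ for $l\ge0$. Then $K_{j+1,0}\subset K_{j,0}$,
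$|K_{j,0}|\asymp V_j\asymp V_{j+1}$, and
\begin{equation}\label{kjl}
\tfrac12K_{j,l}\subset K_{j,l+1}\subset K_{j,l},\qquad
|K_{j,l}|\gtrsim2^{-ld}V_j,\qquad \diam K_{j,l}\lesssim2^{-j-l}.
\end{equation}

\begin{Lem}\label{curves}
There is a constant $c\in(0,1)$ such that
\begin{equation}\label{axis}
\eta_z+cK_{j,0}\subset U_j\qquad(2^{-j-1}\le z\le2^{-j}).
\end{equation}
Moreover, there are a partition of $\Omega$ into Borel sets
$D_j\subset U_j$, $j\in\N$, and $1$-Lipschitz paths $\gamma_x$, with
$\gamma_x(t)$ Borel in $x$, such that for $x\in D_j$
\begin{equation}\label{path}
\gamma_x(0)=x,\quad \gamma_x(h_j)=\eta_{2^{-j}},\quad
\gamma_x(t)+cK_j(t)\subset U_j\quad(0\le t\le h_j).
\end{equation}
\end{Lem}

\begin{proof}
Some point of $\Omega_\zeta$ lies at distance at least $R(\zeta)/2$ from
$\eta_\zeta$. Its John curve shows that
$B_{aR(\zeta)/2}(\eta_\zeta)\subset\Omega_\zeta$. Let $y\in\eta_z+cK_{j,0}$
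with $c\le a/12$, and put $\zeta=\min\{y_d,1/2\}$. Then
$2^{-j-2}\le\zeta\le2^{-j+1}$, and $\zeta\ne y_d$ is possible only for
$j=1$. Hence $|y-\eta_\zeta|\lesssim c\varphi_j\asymp cR(\zeta)$. For small
$c$ we get $y\in\Omega_\zeta\subset U_j$, which is \eqref{axis}.

Cover $\Omega$ by a sequence of balls $B_{\varrho_i}(y^i)$ with
$B_{2\varrho_i}(y^i)\subset\Omega_{z_i}$ for some $z_i$. For each $i$, fix
a John curve in $\Omega_{z_i}$ from $y^i$ to $\eta_{z_i}$. Given $x$, take
the first ball that contains it, and place $x$ in $D_j$ if
$2^{-j-1}<z_i\le2^{-j}$. The path $\gamma_x$ runs at unit speed along the
segment $[x,y^i]$, then along the fixed John curve, and then along the
axis to $\eta_{2^{-j}}$, where it stays. For a fixed $i$, the point
$\gamma_x(t)$ is continuous in $x$, so it is Borel on $\Omega$.

Let $T$ be the time at which the John curve ends. Then
$$B_{at/2}(\gamma_x(t))\subset\Omega_{z_i}\qquad(0\le t\le T).$$
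Indeed, if $t\le2|x-y^i|$, this ball lies in $B_{2\varrho_i}(y^i)$.
Otherwise the path has spent time at least $t/2$ on the John curve. Taking
$t=T$, we get $aT/2\le R(z_i)\le2^{-j}$, so the path stops before time
$h_j$. If also $c\le a/(2\sqrt d)$, we obtain the inclusion in \eqref{path}
for $t\le T$. For $t>T$ it follows from \eqref{axis}.
\end{proof}

By \eqref{uj} and the Lipschitz property, there is a constant $C$ such that
\begin{equation}\label{near}
\bigcup_{i\ge j}U_i\subset CK_{j,0},\qquad
\gamma_x(t)-x\in CK_j(t)\quad(x\in D_j,\ 0\le t\le h_j).
\end{equation}

\begin{Lem}\label{expansion}
There are continuous linear operators $P:L_{q,v}(\Omega)\to{\cal P}_{r-1}$
and
$$
A_{j,l}:L_{q,v}(\Omega)\to\R^{N_{j,l}},\qquad
S_{j,l}:\R^{N_{j,l}}\to L_{q,v}(\Omega)\qquad(j\ge1,\ l\ge0),
$$
with $N_{j,l}\lesssim2^{ld}$, such that for all $f\in W^r_{p,g}(\Omega)$,
$\xi\in\R^{N_{j,l}}$ and $i\in\N$
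\begin{gather}
\label{series}
f=Pf+\sum_{j\ge1}\sum_{l\ge0}S_{j,l}A_{j,l}f\quad\text{a.e. in }\Omega,\\
\label{anal}
\|A_{j,l}f\|_p\lesssim\|\nabla^rf/g\|_{L_p(U_j)},\\
\label{synth}
\|S_{j,l}\xi\|_{L_{q,v}(D_i)}\lesssim
2^{-\varepsilon_0|i-j|}\,w(j)\,2^{-l\delta}\,\|\xi\|_q.
\end{gather}
\end{Lem}

\begin{proof}
{\bf Step 1: the series.} For each $j$, $l$, tile $\R^d$ by a grid of
half-open translates of $\frac c4K_{j,l}$. For $x\in D_j$, let $Q_l(x)$ be
the tile containing $\gamma_x(2^{-l}h_j)$. Then
\begin{equation}\label{tile}
Q_l(x)\subset\gamma_x(2^{-l}h_j)+\tfrac c2K_{j,l}\subset U_j.
\end{equation}
Let $Q^j$ be the tile of the grid $(j,0)$ containing $\eta_{2^{-j}}$. Thus
$Q^j\subset\eta_{2^{-j}}+\frac c2K_{j,0}\subset U_j$, and $Q_0(x)=Q^j$ for
all $x\in D_j$. Put $P=P_{Q^1}$ and
\begin{align*}
\Delta_{j,0}f&=(P_{Q^{j+1}}f-P_{Q^j}f)\,\chi_{\bigcup_{i>j}D_i},\\
\Delta_{j,l}f(x)&=(P_{Q_l(x)}f-P_{Q_{l-1}(x)}f)(x)\,\chi_{D_j}(x),
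\qquad l\ge1.
\end{align*}
For every $x\in\Omega$ and $k\ge0$ the sum telescopes:
$$
Pf(x)+\sum_{j\ge1}\sum_{l=0}^k\Delta_{j,l}f(x)=(P_{Q_k(x)}f)(x).
$$
For large $k$ the tile $Q_k(x)$ is a cube. Its side tends to zero and, by
\eqref{near}, its distance from $x$ is at most a constant times its side.
So at every Lebesgue point of $f$
$$
|(P_{Q_k(x)}f)(x)-f(x)|\lesssim
\frac1{|Q_k(x)|}\int_{Q_k(x)}|f(y)-f(x)|\,dy\to0.
$$
It remains to factor $\Delta_{j,l}=S_{j,l}A_{j,l}$.

{\bf Step 2: the polynomial pieces.} Fix $j$, $l$. For $l\ge1$, let
${\cal E}$ be the partition of $D_j$ into the non-empty Borel sets on which
the pair $(Q_{l-1}(x),Q_l(x))$ is constant. For $l=0$, let ${\cal E}$
consist of the single set $\bigcup_{i>j}D_i$. In both cases
$$\Delta_{j,l}f=\sum_{E\in{\cal E}}\chi_E\,\pi_Ef,$$
where $\pi_Ef$ is the difference of the projections of $f$ on two tiles.

If $l\ge1$, pick $x\in E$ and put
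$\Gamma_E=\gamma_x([2^{-l}h_j,2^{1-l}h_j])$. If $l=0$, let $\Gamma_E$ be
the segment $[\eta_{2^{-j-1}},\eta_{2^{-j}}]$. Put $K=cK_{j,l}$. By Lemma
\ref{curves}, $\Gamma_E+K\subset U_j$. The two tiles have measure
$\asymp|K|$ and lie in the translates of $K$ centred at the endpoints of
$\Gamma_E$. For $l\ge1$ this follows from \eqref{kjl} and \eqref{tile}, and
for $l=0$ from $K_{j+1,0}\subset K_{j,0}$ and $V_{j+1}\asymp V_j$.

Let $R_E$ be the translate of $MK$ concentric with $Q_l(x)$ if $l\ge1$, and
with $Q^j$ if $l=0$. By \eqref{near}, for a large constant $M$ it contains
both $E$ and $\Gamma_E+K$. Lemma \ref{slide} now gives
\begin{equation}\label{piece}
\max_{R_E}|\pi_Ef|\lesssim G_{j,l}\,\|\nabla^rf/g\|_{L_p(R_E\cap U_j)},
\qquad G_{j,l}:=g_j2^{-(j+l)r}|K_{j,l}|^{-1/p}.
\end{equation}

Let $l\ge1$. The tiles $Q_l(x)$ lie in $U_j$, so their number is
$\lesssim V_j/|K_{j,l}|\lesssim2^{ld}$. Given $Q_l(x)$, there are boundedly
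many possibilities for $Q_{l-1}(x)\subset R_E$. Therefore
${\rm card}\,{\cal E}\lesssim2^{ld}$, and the boxes $R_E$, $E\in{\cal E}$,
have bounded overlap. For $l=0$ both assertions are trivial.

{\bf Step 3: the operators.} Let $X_E$ map $R_E$ onto $[-1,1]^d$ by a
translation and a rescaling of the coordinates. Expand in monomials,
$\pi_Ef=G_{j,l}\sum_{|\beta|<r}a_{E,\beta}(f)X_E^\beta$, and put
$$
A_{j,l}f=(a_{E,\beta}(f))_{E,\beta},\qquad
S_{j,l}\xi=G_{j,l}\sum_{E,\beta}\xi_{E,\beta}\,X_E^\beta\,\chi_E.
$$
Then $\Delta_{j,l}=S_{j,l}A_{j,l}$ and $N_{j,l}\lesssim2^{ld}$. The
operators $P$ and $A_{j,l}$ are continuous on $L_{q,v}(\Omega)$, because
$v$ is bounded away from zero on each tile used. Estimate \eqref{anal}
follows from \eqref{piece}, the equivalence of norms on ${\cal P}_{r-1}$,
and the bounded overlap of the $R_E$.

For $l\ge1$ the sets $E\subset D_j$ are disjoint and
$|E|\lesssim|K_{j,l}|$. So $S_{j,l}\xi$ vanishes outside $D_j$ and, by
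\eqref{numer}, \eqref{kjl} and $p\le q$,
$$
\|S_{j,l}\xi\|_{L_{q,v}(D_j)}\lesssim
g_jv_j2^{-(j+l)r}|K_{j,l}|^{1/q-1/p}\|\xi\|_q
\lesssim w(j)2^{-l\delta}\|\xi\|_q.
$$
The function $S_{j,0}\xi$ vanishes on $D_i$ for $i\le j$. For $i>j$,
\eqref{numer} gives
$$
\|S_{j,0}\xi\|_{L_{q,v}(D_i)}\lesssim G_{j,0}\,v_iV_i^{1/q}\|\xi\|_q
\lesssim2^{-\varepsilon_0(i-j)}w(j)\|\xi\|_q.
$$
This proves \eqref{synth}.
\end{proof}

\section{Estimates of widths}

Write $W=W^r_{p,g}(\Omega)$ and $X=L_{q,v}(\Omega)$. We first put the two
assertions of Theorem \ref{main} into one formula. In both of them
$\alpha\ne\delta/d$, since equality would give $\theta_1=\theta_3$ and
$\theta_2=\theta_4$. Put
$$
s=\min\{\alpha,\delta/d\},\qquad
e(t)=\begin{cases}t^{-\delta/d},&\alpha>\delta/d,\\
w(t),&\alpha<\delta/d,\end{cases}\qquad F_n(t)=e(t)\Phi(n,t).
$$
In assertion 1 we have $\nu=0$. In assertion 2,
$\theta_{j_*}=\min\{s+\mu,\hat qs/2\}$, and the uniqueness of $j_*$ gives
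$$
0\ne\frac{\hat qs}2-(s+\mu)=
\Bigl(\frac{\hat q}2-1\Bigr)\Bigl(s-\frac\nu{\hat q}\Bigr).
$$
Let $n_*=n$ if $s>\nu/\hat q$, and $n_*=n^{\hat q/2}$ if $s<\nu/\hat q$.
Then $F_n(n_*)$ equals $e(n)$ in assertion 1. In assertion 2 it equals
$e(n)n^{-\mu}$ or $e(n^{\hat q/2})$, respectively. So the theorem states
that
\begin{equation}\label{goal}
\vartheta_n(W,X)\asymp F_n(n_*).
\end{equation}

Up to a slowly varying factor independent of $n$, the function $F_n$ is a
continuous piecewise power of $t\ge n$, with exponents $\nu/\hat q-s$ and
$-s$. The exponent is positive for $n<t<n_*$ and negative for $t>n_*$. By
\eqref{slow}, there is a constant $\varepsilon>0$ such that
\begin{equation}\label{maxF}
F_n(t)\lesssim u(t)^2F_n(n_*)\quad(t\ge n),\qquad
u(t):=\min\{t/n_*,\,n_*/t\}^\varepsilon.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main}]
{\it The upper estimate.}

{\bf Step 1: regrouping.} By \eqref{anal} and \eqref{synth}, the series
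\eqref{series} converges absolutely in each $L_{q,v}(D_i)$, so its terms
may be regrouped. Fix $\tau>0$ such that $\tau\delta$ lies strictly between
$\alpha$ and $\delta/d$. For $m\ge0$, let $I_m$ be the set of pairs $(j,l)$
with
$$l+\lfloor\tau\log j\rfloor=m.$$
Each $j$ occurs in $I_m$ at most once, and for $(j,l)\in I_m$ we have
$j<2^{(m+1)/\tau}$ and $2^l\asymp2^mj^{-\tau}$. Put
$$
A_mf=(A_{j,l}f)_{(j,l)\in I_m}\in\R^{N_m},\qquad
S_m\bigl((\xi_{j,l})_{(j,l)\in I_m}\bigr)=
\sum_{(j,l)\in I_m}S_{j,l}\xi_{j,l}.
$$
By \eqref{anal} and the bounded overlap of the $U_j$, we have
$\|A_mf\|_p\lesssim1$ on $W$. Convolution with the sequence
$(2^{-\varepsilon_0|i|})_{i\in\Z}$ is bounded on $l_q$. Hence Lemma
\ref{expansion} gives
$$
N_m\lesssim2^{md}\sum_{j<2^{(m+1)/\tau}}j^{-\tau d},\qquad
\|S_m\|_{l_q^{N_m}\to X}\lesssim
2^{-m\delta}\max_{j<2^{(m+1)/\tau}}w(j)j^{\tau\delta}.
$$
If $\alpha>\delta/d$, then $\tau d>1$ and $\tau\delta<\alpha$. The sum and
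the maximum are then bounded, and we put $b=2^d$. If $\alpha<\delta/d$,
then $\tau d<1$ and $\tau\delta>\alpha$, and we put $b=2^{1/\tau}$. The sum
is then $\lesssim b^m2^{-md}$, and by \eqref{slow} the maximum is
$\lesssim w(b^m)2^{m\delta}$. In both cases
\begin{equation}\label{blocks}
N_m\lesssim b^m,\qquad \|S_m\|\lesssim e(b^m),\qquad
f=Pf+\sum_{m\ge0}S_mA_mf\quad(f\in W).
\end{equation}
Since $\sum_me(b^m)<\infty$, this series converges in $X$. In particular,
$W\subset X$.

{\bf Step 2: summation.} For any integers $n_m\ge0$ with finite sum,
\eqref{blocks} implies
\begin{equation}\label{discr}
\vartheta_{r_0+\sum n_m}(W,X)\lesssim
\sum_{m\ge0}e(b^m)\,\vartheta_{n_m}(B_p^{N_m},l_q^{N_m}).
\end{equation}
Indeed, let $L_m$ or $T_m$ be subspaces or operators that realize the
widths on the right up to a factor 2. For $d_n$ use the subspace
${\cal P}_{r-1}+\sum S_mL_m$. For $\lambda_n$ use the operator
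$P+\sum S_mT_mA_m$. For $d^n$ impose the conditions $Pf=0$ and $T_mA_mf=0$
for all $m$.

Given $n\ge1$, take $n_m=N_m$ if $b^m<n$, and
$n_m=\lfloor n\,u(b^m)\rfloor$ otherwise. Since $\sum_mu(b^m)\lesssim1$, we
have $r_0+\sum n_m\le C_1n$ with a constant $C_1\in\N$. The terms of
\eqref{discr} with $b^m<n$ vanish. For the others,
$\Phi(n_m+1,N_m)\lesssim u(b^m)^{-1/2}\Phi(n,b^m)$. By \eqref{balls_all}
and \eqref{maxF},
$$
\vartheta_{C_1n}(W,X)\lesssim\sum_{b^m\ge n}u(b^m)^{-1/2}F_n(b^m)
\lesssim F_n(n_*)\sum_mu(b^m)^{3/2}\lesssim F_n(n_*).
$$
The order of $F_n(n_*)$ does not change when $n$ is multiplied by a bounded
factor. So the upper estimate in \eqref{goal} follows for $n\ge C_1$. For
$r_0\le n<C_1$, use \eqref{discr} with all $n_m=0$.

\smallskip
{\it The lower estimate.} Put $N=2\lceil n_*\rceil\ge2n$. We construct $N$
smooth non-zero functions $\psi_j\ge0$ on $\Omega$ with disjoint supports
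such that
\begin{equation}\label{bumps}
\|\psi_j\|_X\gtrsim e(N)\,\|\nabla^r\psi_j/g\|_{L_p(\Omega)}.
\end{equation}

Let $\alpha>\delta/d$. The box $Q^1$ contains $N$ disjoint cubes of side
$\asymp N^{-1/d}$, and $g\asymp v\asymp1$ on it. Place a rescaled copy of a
fixed bump function in each cube. The ratio of the two norms in
\eqref{bumps} is then $\asymp N^{-\delta/d}$.

Let $\alpha<\delta/d$. Fix a non-zero $\psi\in C_0^\infty(\frac12,1)$,
$\psi\ge0$, and put $\psi_j(x)=\psi(2^jx_d)$ for $N\le j<2N$. The part of
$\Omega$ where $2^{-j-1}<x_d<2^{-j}$ has measure $\lesssim V_j$ by
\eqref{uj}. Its horizontal sections have measure
$\gtrsim\varphi_j^{d-1}$ by \eqref{axis}. Therefore
$$
\|\psi_j\|_X\gtrsim v_jV_j^{1/q},\qquad
\|\nabla^r\psi_j/g\|_{L_p(\Omega)}\lesssim g_j^{-1}2^{jr}V_j^{1/p}.
$$
By \eqref{numer}, the ratio is $\gtrsim w(j)\asymp w(N)$.

By \eqref{bumps}, we can multiply the $\psi_j$ by positive numbers so that
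they belong to $W$ and have a common norm $\|\psi_j\|_X=M_0\gtrsim e(N)$.
Put
$$
S\xi=\sum_j\xi_j\psi_j,\qquad
Af=\Bigl(M_0^{-q}\int_\Omega f\,\psi_j^{q-1}v^q\,dx\Bigr)_j.
$$
As the supports are disjoint, $S(B_p^N)\subset W$ and $AS$ is the identity,
while H\"older's inequality gives $\|A\|_{X\to l_q^N}\le M_0^{-1}$. A
subspace $L$ or an operator $T$ admissible for $W$ yields the subspace $AL$
(for $d_n$), the operator $ATS$ (for $\lambda_n$), or the conditions
$TS\xi=0$ (for $d^n$), admissible for $B_p^N$. In each case the error is
multiplied by at most $\|A\|$. By Theorem \ref{balls},
$$
\vartheta_n(W,X)\ge M_0\,\vartheta_n(B_p^N,l_q^N)\gtrsim e(N)\Phi(n,N)
\asymp F_n(n_*).
$$
Thus \eqref{goal} holds.
\end{proof}

\end{document}
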